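\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Vlasov-Yang-Mills-Boltzmann System near Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colored particles which collide and generate a Yang-Mills field form the classical model of a quark-gluon plasma. For every compact connected gauge group we construct global smooth solutions near thermal equilibrium in $\R^3$ and prove that they converge to it. The smallness condition is gauge invariant, and it admits connections of any size in the scale invariant sense. For simple groups we show that slowly varying connections follow the Yang-Mills heat flow.
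\end{abstract}

\maketitle

\section{The Vlasov-Yang-Mills-Boltzmann System}

A plasma with non-abelian charges is described classically by a Boltzmann equation coupled to the Yang-Mills equations \cite{Wong,Heinz,LM}. In the temporal gauge, with all physical constants set to one, the kinetic equation is
\begin{equation}\label{vlasov}
\partial_tF+v\cdot DF+\{q\cdot(E+v\times B)\}\cdot\nabla_pF=Q(F,F).
\end{equation}
Here $F(t,x,p,q)\ge0$ is the density of particles with position $x\in\R^3$, momentum $p\in\R^3$, energy $p^0=\sqrt{1+|p|^2}$, velocity $v=p/p^0$ and color $q$. The color lies in the Lie algebra $\g$ of a compact connected Lie group $G$. We fix an invariant inner product on $\g$ and write it with a dot. The color ranges over a finite union $\cO$ of adjoint orbits which spans $\g$. The set $\cO$ carries an invariant probability measure $dq$ which gives positive mass to each orbit and is neutral: $\int q\,dq=0$.

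For $y\in\g$ let $T_y=\ad y$ on $\g$-valued functions, and let $T_yF=-[y,q]\cdot\nabla_qF$ on functions of $q$. The covariant derivative of a connection $A=(A_1,A_2,A_3)$ is $D_i=\partial_{x_i}+T_{A_i}$. The $\g$-valued fields satisfy
\begin{equation}\label{ym}
\partial_tA=-E,\qquad \partial_tE-D\times B=-\cJ,\qquad \partial_tB+D\times E=0,
\end{equation}
with the constraints
\begin{equation}\label{constraint}
B=\nabla\times A+\tfrac12[A\times A],\qquad D\cdot E=\rho .
\end{equation}
Here $[A\times A]_i=\epsilon_{ijk}[A_j,A_k]$, $\rho=\int qF\,dpdq$ and $\cJ=\int qvF\,dpdq$. The first constraint implies $D\cdot B=0$.

The collision operator is
\begin{equation}\label{coll}
Q(F,\tilde F)=\int v_\phi\{F(p',q')\tilde F(p_*',q_*')-F(p,q)\tilde F(p_*,q_*)\}\,\varrho(\theta)\,d\theta\, d\omega\, dp_*dq_* .
\end{equation}
The momenta scatter with a constant cross section, as in \cite{GS12}. Thus $(p',p'_*)$ has the same total energy and momentum as $(p,p_*)$, its direction in the center of momentum frame is $\omega\in S^2$, and $d\omega$ is the uniform probability measure. The M{\o}ller velocity is $v_\phi=\sqrt{\varsigma(\varsigma-4)}/(p^0p^0_*)\le4$, where $\varsigma=(p^0+p^0_*)^2-|p+p_*|^2$. Two classical colors which interact through a multiple of $q\cdot q_*$ precess about their sum. We therefore take
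\begin{equation}\label{precess}
q'=e^{\theta\ad(q+q_*)}q,\qquad q_*'=e^{\theta\ad(q+q_*)}q_*,
\end{equation}
where the angle $\theta\in\R$ has an arbitrary even probability density $\varrho$. The choice $G=U(1)$, $\cO=\{\pm1\}$ gives the two-species relativistic Vlasov-Maxwell-Boltzmann system.

Much is known in the abelian case. Guo \cite{Guo03} proved the stability of Maxwellians for the Vlasov-Maxwell-Boltzmann system on the torus, and Strain \cite{Strain} did so in the whole space. Decay rates were found by Duan and Strain \cite{DS}, and Guo and Strain \cite{GS12} treated the relativistic system on the torus. For soft and long range interactions see \cite{Duan,DLYZ,LXZ}, and for data near vacuum see \cite{CL}.

In the non-abelian case the Yang-Mills equations without particles are globally well posed \cite{EM,KM}. The Cauchy problem for the collisionless kinetic system was studied by Choquet-Bruhat and Noutchegueme \cite{CBN}. Noutchegueme and collaborators have also considered collisions on spatially homogeneous space-times. We know of no global result for an inhomogeneous collisional non-abelian plasma near thermal equilibrium.

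The physics literature makes two predictions about this regime. The first is that the plasma loses its color \cite{MM}. The second, due to B\"odeker \cite{Bod} (see also \cite{ASY}), is that slowly varying gauge fields obey the nonlinear law $\sigma E=D\times B$, where $\sigma$ is a color conductivity, up to thermal noise. In this article we prove global existence near equilibrium and establish both predictions for \eqref{vlasov}--\eqref{precess}. The kinetic model contains no noise, so we obtain the deterministic part of B\"odeker's equation. We do not treat the small angle cross sections of quantum chromodynamics.

The equilibrium is the J\"uttner distribution $\mu(p)=e^{-p^0}/\int e^{-p^0}dp$ with zero fields. Let $\cH=L^2(\mu\,dpdq)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. We put $F=\mu(1+f)$ and $\cT=\partial_t+v\cdot D$. Then \eqref{vlasov} becomes
\begin{equation}\label{vb}
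\cT f+Lf-(q\cdot E)\cdot v=\Gamma(f,f)-\cF f,
\end{equation}
where $\Gamma(f,g)=\mu^{-1}Q(\mu f,\mu g)$, $Lf=-\Gamma(f,1)-\Gamma(1,f)$, and
\[
\cF f=\frac1{p^0}\{q\cdot(E+v\times B)\}\cdot Zf,\qquad Z_if=\mu^{-1}p^0\partial_{p_i}(\mu f).
\]
Let $\cV\subset L^2(dq)$ be spanned by the indicator functions of the orbits and the coordinates of $q$. By Lemma \ref{llinear} below, the null space of $L$ is
\[
\cN=\cV\oplus\operatorname{span}\{p_1,p_2,p_3,p^0\}.
\]
We write $\bP$ for the orthogonal projection onto $\cN$, and $h=f-\bP f$ for the microscopic part of $f$. Neutrality and oddness in $p$ give $qv\perp\cN$. Hence
\[
\rho=\langle q,f\rangle,\qquad \cJ=\langle qv,h\rangle .
\]

\section{Notation and Main Results}

We write $\|\cdot\|_r$ for the $L^r(\R^3_x)$ norm of the pointwise norm of a function, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the corresponding inner product. Constants $C$, $\delta>0$, and those hidden in $\lesssim$, depend only on the model and on a fixed integer $N\ge3$. We set
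\[
U=(E,B),\qquad Y=D\times B,\qquad B_{ij}=\epsilon_{ijk}B_k,\qquad \Delta=D_iD_i .
\]
The tensor of all covariant derivatives of order $k$ is denoted by $D^k$.

Let $\{e_\alpha\}$ be an orthonormal basis of $\g$ and put $\sT f=\sum e_\alpha\otimes T_{e_\alpha}f$. The derivative $D$ acts on all color indices. It therefore commutes with every $G$-equivariant linear map which is independent of $x$, in particular with $\sT$, $Z$, $L$ and $\bP$. We let $\cZ=(Z,\sT)$, and $\cZ^l$ is the collection of all words of length $l$ in these operators. Data and solutions are called \emph{smooth} if $A,E,B\in H^\infty(\R^3)$ and $\|\cZ^l\nabla_x^kf\|<\infty$ for all $k,l$, continuously in time.

For $s=0,1$ we define the \textbf{instant energy}
\[
\cE_s=\sum_{k\ge s,\ k+l\le N}\|\cZ^lD^kf\|^2+\sum_{s\le k\le N}\|D^kU\|^2
\]
and the \textbf{dissipation rate}
\begin{multline*}
\cD_s=\sum_{k\ge s,\ k+l\le N}\|\cZ^lD^kh\|^2+\sum_{s<k\le N}\|D^kf\|^2\\
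+\sum_{s\le k\le N-1}\|D^kE\|^2+\sum_{s\le k\le N-2}\|D^kY\|^2 .
\end{multline*}
Both are gauge invariant. We abbreviate $\cE=\cE_0$ and $\cD=\cD_0$. Note that $\cD$ contains neither $\bP f$ nor $B$, and that among the derivatives of $B$ it contains only those of $Y$.

\begin{theorem}\label{main}
There is $\epsilon_0>0$ with the following property. Let $(f_0,A_0,E_0,B_0)$ be smooth data satisfying \eqref{constraint}, $1+f_0\ge0$ and $\cE(0)\le\epsilon_0$. Then \eqref{vlasov}--\eqref{constraint} has a unique global smooth solution. It satisfies $F\ge0$ and
\begin{align}
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD\,dt&\le C\cE(0),\label{est0}\\
\sup_{t\ge0}\cE_1(t)+\int_0^\infty\cD_1\,dt&\le C\{\cE_1(0)+\cE(0)^3\}.\label{est1}
\end{align}
Moreover $\|D^kf(t)\|+\|D^kU(t)\|\to0$ as $t\to\infty$, for every $k\le N-1$.
\end{theorem}

No smallness is imposed on $A_0$. For example, take any connection $A_*\in H^\infty$ and let
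\begin{equation}\label{dilate}
A_0(x)=\eps A_*(\eps x),\qquad E_0=0,\qquad f_0=0 .
\end{equation}
Then $\cE(0)=O(\eps)$ and $\cE_1(0)=O(\eps^3)$, so Theorem \ref{main} applies for small $\eps$. The scale invariant norm $\|B_0\|_{3/2}$ does not depend on $\eps$ and may be arbitrarily large. The evolution of these data is nonlinear at leading order, as the next result shows.

If $\g$ is simple, then gauge and rotation invariance give a number $\sigma>0$ with
\begin{equation}\label{sigma}
\langle q^\alpha v_i,L^{-1}(q^\beta v_j)\rangle=\sigma\delta^{\alpha\beta}\delta_{ij}.
\end{equation}

\begin{theorem}\label{heat}
Let $\g$ be simple and $A_*\in H^\infty$. For the solution with data \eqref{dilate} put $A^\eps(t,x)=\eps^{-1}A(t/\eps^2,x/\eps)$, and let $B^\eps$ be its curvature. There is a distributional solution $A^\infty\in C([0,\infty);L^2)$ of the Yang-Mills heat flow
\begin{equation}\label{flow}
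\sigma\partial_tA=-D\times B,\qquad A(0)=A_*,
\end{equation}
with curvature $B^\infty$, such that for every $T>0$
\[
\sup_{t\le T}\|A^\eps-A^\infty\|^2+\int_0^T\|B^\eps-B^\infty\|^2dt\le C(T,A_*)\,\eps^2 .
\]
It coincides with any solution of \eqref{flow} of class $C^1([0,T];H^3)$.
\end{theorem}

For the smooth theory of \eqref{flow}, which we do not use, see \cite{Rade,Oh}.

Our starting point is the method of Strain \cite{Strain}, which builds on Guo \cite{Guo03,Guo04}. In that method the hydrodynamic part is left out of the dissipation, and its gradient is recovered from macroscopic equations up to a time derivative. The electric field is included in the dissipation. Nonlinear terms are closed with the $L^6$ Sobolev inequality, and the dissipation contains velocity derivatives of the microscopic part only. To state our version of the main step, let $\cD_s^\flat$ be $\cD_s$ without the terms with $l\ge1$, and put
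\[
\Theta=(\cE\cE_1)^{1/4},\qquad \cR_s=\Theta\,\cD^{1/2}\cD_s^{1/2}+\Theta^2\cD .
\]
Observe that $\cE_1^{1/2}\le\Theta\le\cE^{1/2}$ and $\cR_1\le\cR_0$.

\begin{theorem}\label{positive}
Consider a smooth solution with $\cE\le1$, and let $s\in\{0,1\}$. There is a functional $G_s$ such that
\begin{gather*}
\sum_{s\le k\le N}(LD^kf,D^kf)\ge\delta\cD_s^\flat+\frac{dG_s}{dt}-C\cR_s,\\
|G_s|\lesssim\sum_{s\le k\le N}\|D^kf\|^2+\sum_{s\le k\le N-1}\|D^kE\|^2+\sum_{s\le k\le N-2}\|D^kY\|^2 .
\end{gather*}
\end{theorem}

The new difficulties come from the self-interaction of the magnetic field. In the abelian case $\|\nabla B\|=\|\nabla\times B\|$. Here $\|DB\|^2$ and $\|Y\|^2$ differ by a cubic integral in $B$ which, by the scaling in \eqref{dilate}, has the same size as they do. Differentiating \eqref{ym} then produces cubic terms with only one factor in the dissipation, and we cannot integrate these in time.

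We avoid most of these terms by working with the pair $(E,Y)$. The remaining ones occur at the highest order. They are given by a symmetric operator, and we remove them by a cubic correction of the energy (Lemma \ref{fieldenergy}). Since $B$ is not dissipated, its decay needs a separate argument, which is based on the stress tensor. Finally, we carry out all estimates for $s=0$ and $s=1$ at once. This gives \eqref{est1}, which has exactly the scaling needed for Theorem \ref{heat}.

Section \ref{s:local} contains the estimates for the collision operator and the local theory. Theorem \ref{positive} is proved in Section \ref{s:positivity}, and the bounds \eqref{est0} and \eqref{est1} in Section \ref{s:global}. In Section \ref{s:large} we prove the convergence to equilibrium and Theorem \ref{heat}.

\section{Local Solutions}\label{s:local}

Let $\Pi$ be the average over $\omega$, and $\pi$ the average over $\theta$, of a function of $(p',q',p_*',q_*')$. We regard them as operators on $L^2(dm)$, where $dm=v_\phi\mu\mu_*\,dpdp_*dqdq_*$.

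The operator $\Pi$ is the conditional expectation given the colors and the total energy and momentum. So it is an orthogonal projection. On each product of two orbits, \eqref{precess} is the Hamiltonian flow of $\frac12|q+q_*|^2$, and it preserves $dqdq_*$. As $\varrho$ is even, $\pi$ is a self-adjoint contraction. Both operators commute with each other, with $G$, and with the exchange of the two particles. Writing $f_*=f(p_*,q_*)$, we have
\begin{equation}\label{weak}
\begin{split}
\langle\Gamma(f,g),\varphi\rangle&=((\Pi\pi-1)(fg_*),\varphi)_m,\\
\langle Lf,\varphi\rangle&=\tfrac12((1-\Pi\pi)(f+f_*),\varphi+\varphi_*)_m .
\end{split}
\end{equation}

\begin{lemma}\label{color}
For $\varphi\in L^2(dq)$ let
\[
\Lambda(\varphi)=\frac12\int|\varphi(q')+\varphi(q'_*)-\varphi(q)-\varphi(q_*)|^2\varrho\,d\theta dqdq_* .
\]
Then $\Lambda=0$ on $\cV$, and $\Lambda(\varphi)\ge\delta\dist(\varphi,\cV)^2$.
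\end{lemma}

\begin{proof}
The first claim is clear from \eqref{precess}. For a lower bound we keep only pairs which lie in the same orbit. On one orbit, with normalized measure, the form equals
\[
2\int\varphi^2+2\Big(\int\varphi\Big)^2-2\int\varphi\,(K_1+K_2)\varphi,
\]
where $K_1\varphi(q)$ and $K_2\varphi(q)$ are the averages of $\varphi(q')$ and $\varphi(q_*')$ over $(\theta,q_*)$.

For fixed $q$, the maps $(\theta,q_*)\mapsto q'$ and $(\theta,q_*)\mapsto q_*'$ are real analytic on a connected manifold. The second is a submersion at $\theta=0$. At $q_*=q$, the $q_*$-derivative of the first is $-\theta\ad q+O(\theta^2)$, and $\ad q$ is invertible on the tangent space $[\g,q]$. So both maps are submersions almost everywhere, and $K_1,K_2$ have absolutely continuous kernels. Being equivariant, they lift to convolutions with functions in $L^1(G)$. Hence they are compact. It follows that $\Lambda$ is coercive on a closed subspace of finite codimension. Therefore its null space is finite dimensional and it has a spectral gap.

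The null space is $G$-invariant, so any $\varphi$ in it is real analytic, and the integrand in $\Lambda(\varphi)$ vanishes for all $\theta$. Differentiating at $\theta=0$ gives
\[
(T_{q_*}\varphi)(q)=-(T_q\varphi)(q_*).
\]
The right side is linear in $q$. Since $\cO$ spans $\g$, $T_y\varphi$ is linear in $q$ for every $y\in\g$. Then $\sum T_{e_\alpha}^2\varphi=q\cdot y_0$ with $y_0\in[\g,\g]$. The operator $\sum(\ad e_\alpha)^2$ is invertible on $[\g,\g]$. After subtracting a linear function we may thus assume that $\sum T_{e_\alpha}^2\varphi=0$. Then $\varphi$ is constant on each orbit.
\end{proof}

We use one result from the literature: the linearized relativistic Boltzmann operator with constant cross section has a spectral gap \cite{DE,GS93,GS12}. That is, for $\varphi\in L^2(\mu dp)$,
\begin{equation}\label{gap}
((1-\Pi)(\varphi+\varphi_*),\varphi+\varphi_*)_m\ge\delta\dist(\varphi,\operatorname{span}\{1,p_1,p_2,p_3,p^0\})^2 .
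\end{equation}

\begin{lemma}\label{llinear}
$L$ is bounded and self-adjoint on $\cH$, $L\bP=0$, $\bP\Gamma(f,f)=0$, and $\langle Lf,f\rangle\ge\delta|f-\bP f|^2$.
\end{lemma}

\begin{proof}
Everything but the last inequality follows from \eqref{weak}, the bound $v_\phi\le 4$ and the conservation laws. We use the following consequence of the triangle inequality twice. Let $X'\subset X$ be closed subspaces and let $\beta$ be a bounded nonnegative form. If $\beta\gtrsim\dist(\cdot,X)^2$ everywhere and $\beta\gtrsim\dist(\cdot,X')^2$ on $X$, then $\beta\gtrsim\dist(\cdot,X')^2$ everywhere.

For $\varphi=\varphi(p)$ let $\beta(\varphi)=((1-\Pi)\varphi,\varphi)_m$. Then $4\beta(\varphi)$ dominates the left side of \eqref{gap}. Also $\beta$ is positive on nonzero combinations of $p$ and $p^0$, because the energy-momentum transfers span $\R^4$. So $\beta(\varphi)\gtrsim\dist(\varphi,\operatorname{span}\{1\})^2$.

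Now write $f=\bar f(p)+\tilde f$ with $\int\tilde f\,dq=0$. Since $1-\Pi\pi\ge1-\Pi$, and the cross terms vanish after integration in the colors,
\[
\langle Lf,f\rangle\ge\tfrac12((1-\Pi)(\bar f+\bar f_*),\bar f+\bar f_*)_m+\int\beta(\tilde f(\cdot,q))\,dq\gtrsim\dist(f,X)^2,
\]
where $X=L^2(dq)\oplus\operatorname{span}\{p,p^0\}$. On $X$ the form of $L$ is a positive multiple of $\Lambda$ applied to the $L^2(dq)$ component. Lemma \ref{color} finishes the proof.
\end{proof}

The operators $p^0\partial_{p_i}$ generate the Lorentz boosts. This makes momentum derivatives of $Q$ easy to estimate; compare \cite{CL}.

\begin{lemma}\label{basic}
The operators $T_y$ and $D_i$ satisfy the Leibniz rule with $\Gamma$, and
\begin{gather*}
|\cZ^l\Gamma(f,g)|\lesssim\sum_{l_1+l_2\le l}|\cZ^{l_1}f||\cZ^{l_2}g|,\qquad
|[\cZ^l,L]f|\lesssim\sum_{l'<l}|\cZ^{l'}f|,\\
|\cZ^l\bP f|+|\bP\cZ^lf|\lesssim|f| .
\end{gather*}
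\end{lemma}

\begin{proof}
From \eqref{weak} and $v_\phi\le4$ we get $|\Gamma(f,g)|\le8|f||g|$. The Leibniz rule is the infinitesimal form of $G$-equivariance. Since $p^0Q$ is Lorentz covariant, we also have
\[
Z_i\Gamma(f,g)=\Gamma(Z_if,g)+\Gamma(f,Z_ig)-v_i\Gamma(f,g).
\]
Polynomials in $v$, $1/p^0$ and $q$ are bounded, and their class is preserved by $p^0\partial_{p_i}$ and $T_y$. Iterating gives the first estimate. The second follows in the same way, since $\cZ^l1\in\cH$. The third holds because $\cZ$ and its adjoint, applied repeatedly to $\cN$, produce functions of polynomial growth.
\end{proof}

We record some covariant calculus. The symbol $\ast$ denotes a bilinear expression whose coefficients are polynomials in $v$, $1/p^0$ and $q$. We have
\[
[\partial_t,D_i]=-T_{E_i},\qquad [D_i,D_j]=T_{B_{ij}},\qquad [Z_i,Z_j]=v_iZ_j-v_jZ_i .
\]
Thus for $\g$-valued $X$ we have $[\partial_t,D^k]X=\sum_{m+n=k-1}D^mE\ast D^nX$. Reordering $k+1$ covariant derivatives of $X$ produces $\sum_{m+n=k-1}D^mB\ast D^nX$. Similarly
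\begin{equation}\label{comm}
[D^k,\cT]f=\sum_{m+n=k-1}D^mU\ast\sT D^nf,\qquad
[D^k,\cF]f=\sum_{m+n=k,\ m\ge1}D^mU\ast ZD^nf .
\end{equation}
Integration by parts in $p$ gives
\begin{equation}\label{force}
\langle\cF f,\varphi\rangle=-\langle f,\{q\cdot(E+v\times B)\}\cdot\nabla_p\varphi\rangle,\qquad |\langle\cF f,f\rangle|\lesssim|E||f|^2 .
\end{equation}
Since $G$ acts by isometries, Kato's inequality $|\nabla|u||\le|Du|$ holds. So, with constants independent of $A$,
\begin{equation}\label{sobolev}
\|u\|_6\lesssim\|Du\|,\qquad \|u\|_3^2\lesssim\|u\|\|Du\|,\qquad \|u\|_\infty^2\lesssim\|Du\|\|D^2u\| .
\end{equation}

\begin{lemma}\label{local}
Smooth data satisfying \eqref{constraint} and $1+f_0\ge0$ generate a unique smooth solution on a maximal interval $[0,T_*)$. It satisfies \eqref{constraint} and $F\ge0$. If $T_*<\infty$, then $\cE$ is unbounded on $[0,T_*)$.
\end{lemma}

\begin{proof}
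Treat $B$ as an independent unknown and let
\[
M_n=\|(A,U)\|_{H^n}+\sum_{k+l\le n}\|\cZ^l\nabla_x^kf\| .
\]
We iterate as follows. In \eqref{ym} we keep the time derivatives and the flat curls, and evaluate all other terms at the previous iterate. In \eqref{vb} we keep $\cT+\cF$, with coefficients from the previous iterate, and evaluate all other terms at that iterate. The linear kinetic equation is solved along its characteristics. The estimates for it are obtained first for compact support in $p$, and then by density.

By \eqref{force}, the operator $v\cdot D+\cF$ is skew up to a bounded term. Its commutator with $\cZ^l\nabla_x^k$, $k+l\le n$, consists of linear terms of order at most $n$ and of products. Each product contains a derivative of $(A,U)$ and a derivative of $f$, both of order at most $n$, with total order at most $n+1$. For $n=3$ the Sobolev inequalities bound these products by $M_3^2$. For $n\ge4$ they bound them by $M_{n-1}M_n$. The same bounds hold for the field nonlinearities and, by Lemma \ref{basic}, for $\Gamma$.

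Hence the iterates are bounded in $M_3$ on an interval which depends only on $M_3(0)$. By Gronwall's inequality they are bounded in every $M_n$ on that interval. Since $\|\cZ f\|_\infty\lesssim M_3$, differences of iterates contract in $M_0$. The same difference estimate gives uniqueness. The solution continues as long as $M_3$ is bounded.

The curvature of $A$ has time derivative $-D\times E$, so the first constraint persists. The second persists because $\partial_t\rho+D\cdot\cJ=0$ and $D\cdot Y=[B_k,B_k]=0$. Let $w=\max\{-1-f,0\}\le|f|$ pointwise. The gain part of $\Gamma$ is a bounded, positivity preserving bilinear map, and the loss part is multiplication by a bounded function. So $\frac d{dt}\|w\|^2\lesssim(1+\|f\|_\infty+\|E\|_\infty)\|w\|^2$, and $w=0$.

Finally, suppose that $\cE$ is bounded on a finite interval. By \eqref{sobolev} and $\partial_tA=-E$, both $E$ and $A$ are bounded in $L^2\cap L^\infty$. Using $\partial_{x_i}=D_i-T_{A_i}$ we bound successively $E$ and $A$ in $H^1$, and then $E$ and $A$ in $H^2$. Multiplication by an $H^2$ function is bounded on $H^r$ for $r=0,1,2$. Induction on $r$ then bounds $\cZ^lD^kf$ and $D^kU$ in $H^r_x$ whenever $k+l+r\le3$. Integrating $E$ in time once more bounds $A$ in $H^3$. So $M_3$ is bounded.
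\end{proof}

\section{Positivity of the Linearized Collision Operator}\label{s:positivity}

In this section we consider a smooth solution with $\cE\le1$. We begin with the moments. Let $\bP_0$ be the projection onto the $G$-invariant elements of $\cN$. Then $(\bP-\bP_0)f=q\cdot y$ with $y\in[\g,\g]$. The component of $\rho$ in $[\g,\g]$ is $My$, where $M=\int q\otimes q\,dq$ is positive definite and equivariant. Therefore
\begin{equation}\label{moments}
|D^k(\bP-\bP_0)f|\lesssim|D^k\rho|\lesssim\min\{|D^kf|,|D^{k+1}E|\},\qquad |D^k\cJ|\lesssim|D^kh| .
\end{equation}
In particular $\|D^k\rho\|^2\lesssim\cD_1$ for $0\le k\le N$, and $\|\sT f\|^2\lesssim\cD$.

For products we use the following terminology. A \emph{first factor} is $D^mU$, of order $m$, or $\cZ^lD^mf$, of order $l+m$. A \emph{second factor} is $\cZ^lD^nf$ or $\cZ^lD^nh$, of order $l+n$, or $D^nE$, of order $n+1$, or $D^nY$, of order $n+2$.

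\begin{lemma}\label{high}
Consider two factors, each of order at most $N$, with total order at most $N+1$.

\textup{(i)} Let $\varphi$ be a first factor and $w$ a second factor. If $\varphi$ has order $N$, assume that it contains a derivative $D$. Then $\||\varphi||w|\|\lesssim\Theta\cD^{1/2}$.

\textup{(ii)} If $w,w'$ are second factors built from $E$ or $Y$, then $\||w||w'|\|\lesssim\cD^{1/2}\cD_1^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $|\cZ^lD^nf|\lesssim|\cZ^lD^nh|+|D^nf|$. So every second factor is bounded pointwise by $C|f|$ plus a function whose $L^2$ norm is $O(\cD^{1/2})$, and the term $|f|$ is not needed when the factor contains a $D$. By \eqref{sobolev}, a second factor is $O(\cD^{1/2})$ in $L^6$ if its order is at most $N-1$, and in $L^\infty$ if its order is at most $N-2$.

(i) If $\varphi$ has order at most $N-2$, then $\|\varphi\|_\infty+\|\varphi\|_3\lesssim\Theta$. We use $L^\infty\times L^2$, and $L^3\times L^6$ for the term $|f|$. If $\varphi$ has order $N-1$, then $\|\varphi\|_3\lesssim\Theta$ and $w$ has order at most $2\le N-1$. If $\varphi$ has order $N$, then $\|\varphi\|\le\cE_1^{1/2}\le\Theta$ and $w$ has order at most $1\le N-2$.

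(ii) If one factor has order $N$, the other is $E$, and $\|E\|_\infty^2\lesssim\cD_1$. Otherwise $\|w\|_3^2\lesssim\cD$ and $\|w'\|_6^2\lesssim\cD_1$.
\end{proof}

We now derive the macroscopic equations, following the scheme of \cite{Guo03,SG04,Strain}. Fix $k\le N-1$ and let $u=D^kf$. By \eqref{vb}, \eqref{comm} and Lemma \ref{high},
\begin{equation}\label{uk}
\cT u-(q\cdot D^kE)\cdot v=R,\qquad \|R\|\lesssim\|D^kh\|+\Theta\cD^{1/2}.
\end{equation}
Write $\bP u=a+b\cdot p+cp^0$ with $a\in\cV$. Then
\begin{multline*}
\partial_ta+\partial_tc\,p^0+(\partial_tb+\nabla c)\cdot p+(Da-q\cdot D^kE)\cdot v+\partial_ib_j\,\frac{p_ip_j}{p^0}\\
=-\cT D^kh+R .
\end{multline*}
The fourteen functions $1$, $p^0$, $p_i$, $v_i$, $p_ip_j/p^0$ $(i\le j)$ are linearly independent. Testing with a dual basis in $L^2(\mu dp)$ gives
\begin{align}
\partial_t\zeta_1+Da-q\cdot D^kE&=r_1,\label{m1}\\
\partial_t\zeta_2+\nabla^{\rm sym}b&=r_2,\label{m2}\\
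\partial_t(\zeta_3+b)+\nabla c&=r_3.\label{m3}
\end{align}
We have also averaged \eqref{m2} and \eqref{m3} over $q$. The $\zeta_i$ are moments of $D^kh$, and $\zeta_2$ is a symmetric matrix. We have
\[
\|\zeta_i\|\lesssim\|D^kh\|,\qquad \|D\zeta_i\|+\|r_i\|\lesssim\Xi:=\|D^{k+1}h\|+\|R\| .
\]
Since $qv\perp\cN$, the electric field drops out when we apply $\bP$ to \eqref{uk}. This is the analogue of the cancellation between species in \cite{Strain}. It gives
\begin{equation}\label{m0}
\|\partial_t(a,b,c)\|\lesssim X+\Xi,\qquad X^2:=\|Da\|^2+\|\nabla b\|^2+\|\nabla c\|^2 .
\end{equation}

We split $\cD_s^\flat=\cD_s^f+\cD_s^E+\cD_s^Y$ into the terms containing $f$ or $h$, those containing $E$, and those containing $Y$.

\begin{lemma}\label{macro}
There is a functional $G^f_s$, obeying the bound stated for $G_s$, such that
\[
\frac{dG_s^f}{dt}+\delta\cD_s^f\lesssim\sum_{s\le k\le N}\|D^kh\|^2+\cR_s .
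\]
\end{lemma}

\begin{proof}
Let $s\le k\le N-1$. By \eqref{m1},
\[
\frac d{dt}(\zeta_1,Da)=-\|Da\|^2+(q\cdot D^kE,Da)+(r_1,Da)-(D\cdot\zeta_1,\partial_ta)-(\zeta_1,T_Ea).
\]
The last term is $O(\cR_s)$ by Lemma \ref{high}. Since $\int qa\,dq=D^k\rho$, Gauss's law gives
\[
(q\cdot D^kE,Da)=-\|D^k\rho\|^2+\sum_{m+n=k-1}(D^mB\ast D^nE,D^k\rho)\le C\cR_1 .
\]
Next we use \eqref{m2}, \eqref{m3}, \eqref{m0} and $\|\nabla^{\rm sym}b\|^2\ge\frac12\|\nabla b\|^2$. For $0<\eta\le1$ we obtain
\begin{multline*}
\frac d{dt}\big\{(\zeta_1,Da)+(\zeta_2,\nabla b)+\eta(\zeta_3+b,\nabla c)\big\}+\|Da\|^2+\tfrac12\|\nabla b\|^2+\eta\|\nabla c\|^2\\
\le C\eta\|\nabla b\|X+C\,\Xi(X+\Xi)+C\cR_s .
\end{multline*}
The first term on the right is at most $\frac14\|\nabla b\|^2+C\eta^2X^2$. We fix $\eta$ small, absorb the terms containing $X$, and sum over $k$.
\end{proof}

To treat the fields we need the equations for $Y$. Since $Y_i=D_jB_{ij}$ and $\partial_tB_{ij}=D_jE_i-D_iE_j$, they are
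\begin{equation}\label{EY}
\partial_tE=Y-\cJ,\qquad \partial_tY_i=\Delta E_i-D_i\rho+2[B_{ij},E_j],\qquad D\cdot Y=0 .
\end{equation}
The functionals in the next lemma are covariant versions of those in \cite{DS}.

\begin{lemma}\label{field}
There is a functional $G^U_s$, obeying the bound stated for $G_s$, such that
\[
\frac{dG^U_s}{dt}+\delta(\cD_s^E+\cD_s^Y)\lesssim\cD_s^f+\cR_s .
\]
\end{lemma}

\begin{proof}
Let $s\le k\le N-1$ and $\zeta=\int q\zeta_1dq$. Multiplying \eqref{m1} by $q$ and integrating, we find
\[
\partial_t\zeta+D^{k+1}\rho-MD^kE=\int qr_1dq .
\]
Together with \eqref{EY} and Lemma \ref{high}, this yields
\[
-\frac d{dt}(\zeta,D^kE)+\delta\|D^kE\|^2\lesssim\cD_s^f+|(\zeta,D^kY)|+\cR_s .
\]
We have $|(\zeta,D^kY)|\lesssim(\cD_s^f\cD_s^Y)^{1/2}$. This is immediate for $k\le N-2$. For $k=N-1$ it follows after one integration by parts, because $N-2\ge s$.

Now let $s\le k\le N-2$. One integration by parts gives
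\[
|(D^kE,D^k(\Delta E-D\rho))|\lesssim\|D^{k+1}E\|^2 .
\]
So \eqref{EY} and Lemma \ref{high} imply
\[
-\frac d{dt}(D^kE,D^kY)+\tfrac12\|D^kY\|^2\lesssim\cD_s^E+\cD_s^f+\cR_s .
\]
Sum both inequalities over $k$, and add a small multiple of the second to the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Add a small multiple of the inequality in Lemma \ref{field} to the one in Lemma \ref{macro}. Then use $\|D^kh\|^2\lesssim(LD^kf,D^kf)$ from Lemma \ref{llinear}.
\end{proof}

\section{Global Existence}\label{s:global}

The bounds in Theorem \ref{main} follow from the next inequality.

\begin{theorem}\label{energy}
For a smooth solution with $\cE\le1$ and $s\in\{0,1\}$, there is a functional $\tilde\cE_s$ such that
\[
\delta\cE_s-C\Theta^3\le\tilde\cE_s\le C\cE_s+C\Theta^3,\qquad \frac{d\tilde\cE_s}{dt}+\delta\cD_s\le C\Theta^2\cD .
\]
\end{theorem}

We first construct the energy of the fields. For a $\g$-valued tensor $W$ with spatial indices $i_0,\dots,i_k$, define
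\[
(\fB W)_{i_0\dots i_k}=2\sum_{r=0}^k\sum_{j=1}^3[B_{i_rj},W_{i_0\dots i_{r-1}j\,i_{r+1}\dots i_k}] .
\]
The operator $\fB$ is symmetric, because $B_{ij}$ is antisymmetric in $i,j$ and $\ad B_{ij}$ is skew.

\begin{lemma}\label{fieldenergy}
For $0\le k\le N-1$ let $I_k=\|D^{k+1}E\|^2+\|D^kY\|^2-(\fB D^kE,D^kE)$. Then
\[
\frac12\frac{dI_k}{dt}=-(D^{k+1}E,D^{k+1}\cJ)+O(\cR_1).
\]
\end{lemma}

\begin{proof}
Put $W=D^kE$ and $V=D^kY$. We apply $D^k$ to \eqref{EY}, and use repeatedly
\[
D_i\Delta X=\Delta D_iX+2[B_{ij},D_jX]+[Y_i,X].
\]
The result is
\begin{align*}
\partial_tW&=V-D^k\cJ+S_1,\\
\partial_tDW&=DV-D^{k+1}\cJ+S_2,\\
\partial_tV_i&=\Delta W_i+(\fB W)_i-D_iD^k\rho+(S_3+S_4)_i,
\end{align*}
where $i$ is the vector index of $E$ and $Y$, and
\begin{gather*}
S_1=\sum_{m+n=k-1}D^mE\ast D^nE,\qquad S_2=\sum_{m+n=k}D^mE\ast D^nE,\\
S_3=\sum_{m+n=k-1}D^mE\ast D^nY,\\
S_4=\sum_{m+n=k,\ m\ge1}D^mB\ast D^nE+\sum_{m+n=k-1}D^mB\ast D^n\rho .
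\end{gather*}
In $dI_k/dt$ the term $(DW,DV)$ cancels $(V,\Delta W)$. By the symmetry of $\fB$, the two terms $(V,\fB W)$ also cancel. What remains is
\begin{multline*}
\frac12\frac{dI_k}{dt}+(D^{k+1}E,D^{k+1}\cJ)=(DW,S_2)+(V,S_3)-(\fB W,S_1)+(V,S_4)\\
+(D_iV_i,D^k\rho)+(\fB W,D^k\cJ)-\tfrac12((\partial_t\fB)W,W).
\end{multline*}
The first three terms are $O(\cR_1)$ by Lemma \ref{high}(ii), since $\|DW\|+\|V\|+\|\fB W\|\lesssim\Theta$.

If $k=0$, then $S_4=0$. If $1\le k\le N-2$, then $\|V\|^2\le\cD_1$, and $\|S_4\|\lesssim\Theta\cD^{1/2}$ by Lemma \ref{high}(i) and \eqref{moments}. If $k=N-1$, we integrate by parts once and get
\[
|(V,S_4)|\lesssim\|D^{N-2}Y\|\|DS_4\| .
\]
Because of the condition $m\ge1$, $DS_4$ contains at most $N-1$ derivatives of $E$. So Lemma \ref{high}(i) applies to $DS_4$, and $(V,S_4)=O(\cR_1)$ in all cases.

Since $D\cdot Y=0$, we have $D_iV_i=\sum_{m+n=k-1}D^mB\ast D^nY$. Thus the fifth term is $O(\cR_1)$ by Lemma \ref{high}(i) and \eqref{moments}.

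For the last two terms, note that $|\partial_t\fB|\lesssim|DE|$. When $k\ge1$ we have $\|W\|^2+\|D^k\cJ\|^2\lesssim\cD_1$, and we apply Lemma \ref{high}(i) to $|B||W|$ and $|DE||W|$. When $k=0$ the two terms are bounded by
\[
C\|B\|_3\|E\|\|\cJ\|_6+C\|E\|_3\|DE\|\|E\|_6\lesssim\cR_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We first estimate the derivatives $D^kf$. We claim that for $s\le k\le N$,
\begin{equation}\label{pure}
\frac12\frac d{dt}\|D^kf\|^2+(LD^kf,D^kf)=(D^kE,D^k\cJ)+O(\cR_s).
\end{equation}
For $k=0$ the error terms are $(\Gamma(f,f),h)$ and $(\cF f,f)$. By \eqref{force} and Lemma \ref{high} they are bounded by
\[
C(\|h\|+\|E\|)\,\||f|^2\|\lesssim\Theta\cD .
\]
For $k\ge2$ we have $\|D^kf\|^2\le\cD_1$, and we use \eqref{comm}, \eqref{force} and Lemma \ref{high}. For $k=1$ we integrate by parts:
\[
|(D\{\Gamma(f,f)-\cF f\},Df)|\lesssim\|\Gamma(f,f)-\cF f\|\|D^2f\|\lesssim\cR_1 .
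\]
The commutator $[D,\cT]f$ contributes at most $C\|U\|_3\|\sT f\|\|Df\|_6$, which is $O(\cR_1)$ by \eqref{moments}. This proves \eqref{pure}.

We also have $\frac12\frac d{dt}\|U\|^2=-(E,\cJ)$. Put
\[
\mathcal I_s=\sum_{s\le k\le N}\|D^kf\|^2+(1-s)\|U\|^2+\sum_{0\le k\le N-1}I_k .
\]
By \eqref{pure} and Lemma \ref{fieldenergy}, all the terms $(D^kE,D^k\cJ)$ cancel in $d\mathcal I_s/dt$. Since $L\ge0$, Theorem \ref{positive} gives, for any fixed $K\ge1$,
\begin{equation}\label{step0}
\frac d{dt}\Big\{\frac K2\mathcal I_s+G_s\Big\}+\delta\cD_s^\flat\lesssim\cR_s .
\end{equation}

Next we estimate the derivatives $\cZ^l$, on the microscopic part only. By \eqref{vb},
\[
(\cT+\cF+L)h=(q\cdot E)\cdot v-v\cdot D\bP f+\bP(v\cdot Df)+\Gamma(f,f)-\cF\bP f+\bP\cF f .
\]
Let $l\ge1$ and $s\le k\le N-l$. We apply $\cZ^lD^k$ and take the inner product with $w=\cZ^lD^kh$. Lemmas \ref{llinear} and \ref{basic} give
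\[
(Lw,w)\ge\delta\|w\|^2-C\|D^kh\|^2 .
\]
The commutators of $\cZ^l$ with $L$ and $v\cdot D$, together with the three linear terms on the right, have norm at most
\[
C\Big\{\|D^kE\|+\|D^{k+1}f\|+\sum_{l'<l}\big(\|\cZ^{l'}D^kh\|+\|\cZ^{l'}D^{k+1}h\|\big)\Big\}.
\]
The term $(\cF w,w)$ is $O(\cR_s)$ by \eqref{force}. Every other term is a product to which Lemma \ref{high}(i) applies. Indeed, $[\cZ^lD^k,\cF]h$ consists of terms $D^mU\ast\cZ^{l'}D^{k-m}h$ with $l'\le l+\min\{m,1\}$. The terms coming from $[D^k,\cT]h$ are $D^mU\ast\cZ^{l'}D^nh$ with $m+n=k-1$ and $l'\le l+1$. The remaining terms are covered by Lemma \ref{basic}; in $\Gamma$ we take the factor of lower order as the first factor. Hence $\mathcal W_l=\sum_{s\le k\le N-l}\|\cZ^lD^kh\|^2$ satisfies
\begin{equation}\label{stepl}
\frac{d\mathcal W_l}{dt}+\delta\mathcal W_l\lesssim\cD_s^\flat+\sum_{1\le l'<l}\mathcal W_{l'}+\cR_s .
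\end{equation}

We choose $K$ large enough to dominate $G_s$, then $1\gg\eta_1\gg\dots\gg\eta_N>0$, and define
\[
\tilde\cE_s=\frac K2\mathcal I_s+G_s+\sum_{l=1}^N\eta_l\mathcal W_l .
\]
Then \eqref{step0} and \eqref{stepl} give $\frac d{dt}\tilde\cE_s+\delta\cD_s\lesssim\cR_s$. Young's inequality replaces $\cR_s$ by $\Theta^2\cD$.

It remains to compare $\tilde\cE_s$ with $\cE_s$. For a $\g$-valued vector field $X$, integration by parts gives
\[
\|DX\|^2=\|D\times X\|^2+\|D\cdot X\|^2+\int B\ast X\ast X\,dx .
\]
We take $X=D^kB$ with $k\le N-1$ and use $D\cdot B=0$:
\begin{equation}\label{divcurl}
\|D^{k+1}B\|^2\lesssim\|D^kY\|^2+\sum_{m+n=k-1}\||D^mB||D^nB|\|^2+\int|B||D^kB|^2dx .
\end{equation}
By \eqref{sobolev}, $\|D^mU\|_3+\|D^mU\|_6\lesssim\Theta\le1$ for $m\le N-1$. So the last two terms in \eqref{divcurl} are $O(\Theta^3)$, and so is $(\fB D^kE,D^kE)$. Together with Lemma \ref{basic}, this gives the comparison.
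\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence, \eqref{est0} and \eqref{est1}]
Take $s=0$. Since $\Theta^2\le\cE$, there is $\epsilon_1\in(0,1]$ such that, as long as $\cE\le\epsilon_1$, the functional $\tilde\cE_0$ is comparable to $\cE$ and $\frac d{dt}\tilde\cE_0+\frac\delta2\cD\le0$. If $\epsilon_0$ is much smaller than $\epsilon_1$, continuity gives \eqref{est0} on $[0,T_*)$. By Lemma \ref{local}, $T_*=\infty$.

Now take $s=1$ and let $y=\sup_t\cE_1$, which is finite by \eqref{est0}. Integrating in time and using \eqref{est0}, we get
\[
y+\int_0^\infty\cD_1dt\lesssim\cE_1(0)+(\cE(0)y)^{3/4}+(\cE(0)y)^{1/2}\cE(0).
\]
Young's inequality gives \eqref{est1}.
\end{proof}

\section{Large Time Behavior}\label{s:large}

\begin{proof}[Proof of Theorem \ref{main}: convergence]
By \eqref{pure}, the time derivative of $\|f\|^2+\|U\|^2$ is $O(\cD)$, so this quantity has a limit. Since $\cD$ is integrable, there are $t_n\to\infty$ with $t_n\cD(t_n)\to0$. By \eqref{moments}, $E$ and $f-\bP_0f$ tend to zero in $L^2$ along $t_n$. We show that the same is true for $B$ and $\bP_0f$.

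For $B$ we use a quantitative form of the argument which excludes static Yang-Mills fields in $\R^3$ \cite{Deser}. Let $\chi$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The stress tensor $B_i\cdot B_j-\frac12\delta_{ij}|B|^2$ has trace $-\frac12|B|^2$. Since $D\cdot B=0$, its divergence is $O(|Y||B|)$. Testing it with the vector field $x\chi(x/R)$ gives
\begin{equation}\label{poho}
\|B\|^2\lesssim R\|Y\|\|B\|+\int_{|x|\ge R}|B|^2dx .
\end{equation}
Next we test Poynting's identity
\[
\tfrac12\partial_t|U|^2+\nabla\cdot(E\times B)=-E\cdot\cJ
\]
with $1-\chi(2x/R)$. Since $\int_0^t\|E\|\|B\|\,d\tau\lesssim\sqrt t$, we get for $t\ge t_0$
\[
\int_{|x|\ge R}|B(t)|^2dx\lesssim\int_{|x|\ge R/2}|U(t_0)|^2dx+\int_{t_0}^\infty\cD\,d\tau+\frac{\sqrt t}R .
\]
We insert this in \eqref{poho} with $t=t_n$ and $R=K\sqrt{t_n}$. This gives
\[
\limsup_n\|B(t_n)\|^2\lesssim\int_{t_0}^\infty\cD\,d\tau+\frac1K .
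\]
Letting $t_0,K\to\infty$, we conclude that $\|B(t_n)\|\to0$.

The function $u=\bP_0f$ is $G$-invariant, so $Du=\nabla u$, and
\[
\partial_tu+\bP_0(v\cdot\nabla u)=-\nabla\cdot\bP_0(vh)-\bP_0\cF f .
\]
By \eqref{force}, $|\bP_0\cF f|\lesssim|U|(|\rho|+|\cJ|)$. Let $u_\lambda$ be the part of $u$ with spatial frequencies at most $\lambda$. The transport term is skew, so uniformly in $\lambda$
\[
\frac d{dt}\|u_\lambda\|^2\lesssim\|h\|\|\nabla u\|+\|U\|_3(\|\rho\|+\|\cJ\|)\|u_\lambda\|_6\lesssim\cD .
\]
Also $\|u-u_\lambda\|\le\lambda^{-1}\|\nabla u\|$, which tends to zero along $t_n$. Therefore
\[
\limsup_n\|u(t_n)\|^2\le\|u_\lambda(t_0)\|^2+C\int_{t_0}^\infty\cD\,d\tau .
\]
We let $\lambda\to0$ and then $t_0\to\infty$. Hence $\|f\|^2+\|U\|^2\to0$. The derivatives of order at most $N-1$ converge by \eqref{est0} and the inequality $\|D^kX\|^2\lesssim\|D^{k-1}X\|\|D^{k+1}X\|$.
\end{proof}

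\begin{proof}[Proof of Theorem \ref{heat}]
In this proof constants may depend on $A_*$. For the data \eqref{dilate}, Theorem \ref{main} gives
\begin{equation}\label{sizes}
\sup_t\cE+\int_0^\infty\cD\,dt\lesssim\eps,\qquad \sup_t\cE_1+\int_0^\infty\cD_1dt\lesssim\eps^3,\qquad \Theta\lesssim\eps .
\end{equation}

We first bound $\beta=\|B\|_\infty$. From \eqref{divcurl} with $k=1$,
\[
\|D^2B\|^2\lesssim\|DY\|^2+\beta(\|B\|_3^3+\|DB\|^2)\lesssim\cD_1+\beta\eps^3 .
\]
By \eqref{sobolev}, $\beta^2\lesssim\eps^{3/2}\|D^2B\|$. Hence $\beta\lesssim\eps^{3/4}\cD_1^{1/4}+\eps^2$. H\"older's inequality and \eqref{sizes} give
\begin{equation}\label{Binf}
\int_0^{T/\eps^2}\|B\|_\infty dt\lesssim T^{3/4}+T .
\end{equation}

Next we derive Ohm's law. Let $\psi=L^{-1}(qv)\in\cN^\perp$, so that $\cJ=\langle\psi,Lf\rangle$. By \eqref{vb} and \eqref{sigma},
\[
\cJ=\sigma E-\partial_t\langle\psi,h\rangle+r,\qquad r=\langle\psi,\Gamma(f,f)-\cF f-v\cdot Df\rangle .
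\]
Since $Y=\partial_tE+\cJ$ and $E=-\partial_tA$, this becomes
\[
\sigma\partial_tA+Y=\partial_tw+r,\qquad w=E-\langle\psi,h\rangle .
\]
The function $\psi$ transforms in the adjoint representation of the simple algebra $\g$. It is therefore orthogonal to the $G$-invariant function $v\cdot D\bP_0f$. By \eqref{moments} and Lemma \ref{high}, $\|r\|^2\lesssim\cD_1+\Theta^2\cD$. Also $\|w\|^2\lesssim\min\{\cE,\cD\}$ and $w(0)=0$.

Let $Y^\eps$, $w^\eps$, $r^\eps$ be $\eps^{-3}Y$, $\eps^{-1}w$, $\eps^{-3}r$ evaluated at $(t/\eps^2,x/\eps)$. Then
\begin{equation}\label{approx}
\sigma\partial_tA^\eps+Y^\eps=\partial_tw^\eps+r^\eps,\qquad A^\eps(0)=A_* .
\end{equation}
With constants which may now depend on $T$, \eqref{sizes} and \eqref{Binf} give
\begin{equation}\label{scaled}
\begin{gathered}
\int_0^T\big(\|Y^\eps\|^2+\|B^\eps\|_\infty\big)dt\lesssim1,\qquad \int_0^T\|w^\eps\|^2dt\lesssim\eps^4,\\
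\sup_t\|w^\eps\|^2+\int_0^T\|r^\eps\|^2dt\lesssim\eps^2 .
\end{gathered}
\end{equation}

Finally we compare two parameters $\eps'\le\eps$. We denote differences by a bar, so that $\bar A=A^\eps-A^{\eps'}$. The curvature is quadratic in the connection, so
\[
D^\eps\times\bar A=\bar B+\tfrac12[\bar A\times\bar A],\qquad D^{\eps'}\times\bar A=\bar B-\tfrac12[\bar A\times\bar A].
\]
It follows that
\[
(\bar Y,\bar A)=\|\bar B\|^2+\tfrac12(B^\eps+B^{\eps'},[\bar A\times\bar A]).
\]
The function $z=\sigma\bar A-\bar w$ satisfies $\partial_tz=-\bar Y+\bar r$ and $z(0)=0$. Therefore
\begin{multline*}
\frac d{dt}\|z\|^2+2\sigma\|\bar B\|^2\\
\lesssim\big(1+\|B^\eps\|_\infty+\|B^{\eps'}\|_\infty\big)\big(\|z\|^2+\|\bar w\|^2\big)+\|\bar Y\|\|\bar w\|+\|\bar r\|^2 .
\end{multline*}
Gronwall's inequality and \eqref{scaled} give
\[
\sup_{t\le T}\|\bar A\|^2+\int_0^T\|\bar B\|^2dt\lesssim\eps^2 .
\]
So $A^\eps$ and $B^\eps$ converge in the stated norms, at the stated rate. The quadratic terms in $B^\eps$ and $Y^\eps$ then converge in $L^1$. Hence $B^\infty$ is the curvature of $A^\infty$, and \eqref{approx} passes to the limit to give \eqref{flow}.

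The same computation applies when $A^{\eps'}$ is replaced by a solution of \eqref{flow} in $C^1([0,T];H^3)$, for which $w=r=0$. This proves the last assertion.
\end{proof}

\end{document}
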